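\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\def \N {\mathcal{N}}
\def \F {\mathcal{F}}
\def \Q {\mathcal{Q}}
\def \bW {\overline{\mathcal{W}}}
\def \eps {\varepsilon}
\def \dist {{\rm dist}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{Sharp Sobolev inequalities for ancient Ricci flows\\ without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chan, Ma, and Zhang proved that the infimum of the $\nu$-functional along an ancient Ricci flow equals the asymptotic Nash entropy $\mu_\infty$, provided the curvature is bounded on compact time intervals. We prove this identity for every complete ancient flow. We also show that it is the endpoint of a family of sharp Gagliardo--Nirenberg inequalities, whose constants are the Euclidean ones multiplied by $e^{2\mu_\infty/n}$. In particular, every time-slice has Yamabe constant at least $e^{2\mu_\infty/n}$ times that of the round sphere. As an application, we obtain the optimal volume growth lower bound for steady solitons with bounded Nash entropy, with no curvature assumption.
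\end{abstract}

\section{Introduction}

Perelman's monotonicity formula \cite{Per02} carries a logarithmic Sobolev inequality forward along a closed Ricci flow, and Q.~S.~Zhang \cite{Zhq07} turned this into a uniform Sobolev inequality. For an ancient flow, Chan, Ma, and Zhang \cite[Theorem 1.1]{CMZ21a} identified the best uniform logarithmic Sobolev constant with the limit $\mu_\infty$ of the Nash entropy. They assumed bounded curvature on compact time intervals, as well as the validity of Bamler's structure theory \cite{Bam20b} for the flow. They later removed the second assumption \cite[Theorem 1.14]{CMZ21b}. To our knowledge, this is the strongest version of the theorem so far. For shrinking solitons, Li and Wang \cite{LW20} need no curvature bound.

Two restrictions remain. The curvature assumption is not known to hold even on steady solitons. Moreover, the resulting Sobolev inequality contains an unspecified constant $C(n)$, because the usual passage from logarithmic Sobolev to Sobolev inequalities (see \cite{BCLS95}) does not preserve sharp constants. In this article we remove both restrictions.

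All manifolds are connected and have dimension $n\ge2$. For a probability density $u$ on $(M^n,g)$ and $\tau>0$, let
\begin{gather*}
H(u):=-\int_M u\log u\,dg,\qquad \F(u):=\int_M\big(4|\nabla\sqrt u|^2+Ru\big)\,dg,\\
\bW(g,u,\tau):=\tau\F(u)+H(u)-\frac n2\log(4\pi\tau)-n.
\end{gather*}
Perelman's functional $\nu(g)\in[-\infty,0]$ is the infimum of $\bW(g,v^2,\tau)$ over all $\tau>0$ and all $v\in C_0^\infty(M)$ with $\int v^2dg=1$. One may equally use compactly supported Lipschitz functions $v$. Note that
\begin{equation}\label{inftau}
\inf_{\tau>0}\bW(g,u,\tau)=H(u)+\frac n2\log\frac{\F(u)}{2\pi en},
\end{equation}
where the right-hand side is $-\infty$ if $\F(u)\le0$. On a Ricci flow with minimal heat kernel $K$, the Nash entropy based at $(p,t)$ is
$$\N_{p,t}(\tau):=H\big(K(p,t\,|\,\cdot,t-\tau)\big)-\frac n2\log(4\pi e\tau),$$
where $H$ is computed with $g_{t-\tau}$.

Next, let $m\in[0,\infty)$ be such that $N:=n+m>2$. Following Case \cite{Cas15}, define
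$$\Q_m(w):=\frac{\left(\int_M\big(|\nabla w|^2+\frac{N-2}{4(N-1)}Rw^2\big)dg\right)\left(\int_M|w|^{\frac{2(N-1)}{N-2}}dg\right)^{\frac{2m}{n}}}{\left(\int_M|w|^{\frac{2N}{N-2}}dg\right)^{\frac{2m+n-2}{n}}},\qquad \Lambda_m(g):=\inf_w\Q_m(w),$$
where $w\not\equiv0$ is Lipschitz with compact support. Then $\frac{4(n-1)}{n-2}\Lambda_0(g)$ is the Yamabe constant, and the limit $m\to\infty$ corresponds to $\nu(g)$. On $\mathbb R^n$, Del Pino and Dolbeault \cite{DD02} showed that $\Lambda_m$ equals
\begin{equation}\label{DD}
\Lambda_{m,n}:=\frac{n\pi(N-2)^2}{2(k-1)}\left(\frac{N-1}{k-1}\right)^{\frac{2m}n}\left(\frac{\Gamma(k)}{\Gamma(N)}\right)^{\frac2n},\qquad k:=m+\frac n2>1;
\end{equation}
see \cite[Theorem 1.1]{Cas15} for this normalization. Our main result is the following.

\begin{Theorem}\label{main}
Let $(M^n,g_t)_{t\in(-\infty,0]}$ be a smooth Ricci flow with complete time-slices. No curvature bound is assumed.
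\begin{enumerate}[(1)]
\item The Nash entropy is finite at every point and scale. The limit
$$\mu_\infty:=\lim_{\tau\to\infty}\N_{p,t}(\tau)=\inf_{\tau>0}\N_{p,t}(\tau)\in[-\infty,0]$$
exists and does not depend on $(p,t)$, and
$$\inf_{t\le0}\nu(g_t)=\lim_{t\to-\infty}\nu(g_t)=\mu_\infty.$$
\item If $\mu_\infty>-\infty$, then
$$\Lambda_m(g_t)\ge e^{\frac{2\mu_\infty}{n}}\Lambda_{m,n}\quad\text{ for all }\quad t\le 0\ \text{ and all }m.$$
On each such flow, $e^{2\mu_\infty/n}$ is the largest factor for which this statement is true.
\end{enumerate}
\end{Theorem}

Taking $m=0$ and using $\frac{4(n-1)}{n-2}\Lambda_{0,n}=n(n-1)|\mathbb S^n|^{2/n}$, we obtain the Sobolev inequality in its conformally invariant form.

\begin{Corollary}[The sharp Sobolev inequality]\label{sob}
On a complete ancient Ricci flow with $n\ge3$ and $\mu_\infty>-\infty$, every compactly supported Lipschitz function $u$ satisfies, for all $t\le0$,
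$$n(n-1)|\mathbb S^n|^{\frac2n}e^{\frac{2\mu_\infty}n}\left(\int_M|u|^{\frac{2n}{n-2}}dg_t\right)^{\frac{n-2}n}\le\int_M\left(\frac{4(n-1)}{n-2}|\nabla u|^2+Ru^2\right)dg_t.$$
\end{Corollary}

Since $R\ge0$ on an ancient flow, the constant $C(n)$ in \cite[Corollary 1.2]{CMZ21a} can therefore be taken to be $(4\Lambda_{0,n})^{-1}$, its optimal value on $\mathbb R^n$. Furthermore, equality holds in Theorem \ref{main}(2), for every single $m$, on each Ricci-flat manifold with Euclidean volume growth (see the end of Section 3). For these static flows, the sharp inequalities are due to Balogh and Krist\'aly \cite{BK23}.

Part (2) follows from part (1) and a statement about a single metric.

\begin{Theorem}\label{GN}
Let $(M^n,g)$ be a Riemannian manifold, not necessarily complete, with $\nu(g)>-\infty$. Then
$$\inf_m\frac{\Lambda_m(g)}{\Lambda_{m,n}}=\lim_{m\to\infty}\frac{\Lambda_m(g)}{\Lambda_{m,n}}=e^{\frac{2\nu(g)}n}.$$
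\end{Theorem}

The closest earlier work is that of Case \cite[Section 7]{Cas15}. On a closed manifold, he bounded $\Lambda_{m+1}$ in terms of $\Lambda_m$ by using a minimizer as a test function. His estimate can be iterated, and we claim no novelty for closed $M$ and integer $m$. Our argument is different and uses no minimizers, which need not exist even on the sphere \cite[Theorem 1.4]{Cas15}.

Concerning part (1), Huang and Peng \cite{HP26a,HP26b} recently extended Perelman's energy and entropy monotonicity to complete flows with scalar curvature bounded below, and applied it to pseudolocality. Proposition \ref{growth} below overlaps with their estimates. We include a different proof, which uses a killing potential where they use evolving vector fields. The remaining step, Lemma \ref{forget}, compares entropies as $t\to-\infty$. It replaces both the tangent flow used in \cite{CMZ21a} and Bamler's Harnack inequality for the Nash entropy used in \cite{CMZ21b}.

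We conclude with an application to steady solitons.

\begin{Theorem}\label{steady}
Let $(M^n,g,f)$, $n\ge3$, be a complete steady gradient Ricci soliton with $\Ric=\nabla^2f$ and $R+|\nabla f|^2=1$. If its induced Ricci flow has $\mu_\infty>-\infty$, then $\nu(g)=\mu_\infty$ and
$$|B_r(o)|\ge c(n)e^{\mu_\infty}r^{\frac{n+1}2}\quad\text{ for all }\quad o\in M,\ r\ge4.$$
\end{Theorem}

The exponent is attained by the Bryant soliton, and it improves the exponent $\frac n2$ of \cite[Theorem 1.3]{CMZ21a}. Bamler, Chan, Ma, and Zhang \cite{BCMZ21} obtained it for solitons which have bounded curvature or arise as singularity models. Their constant is $c(n)e^{\mu_\infty}(1-\mu_\infty)^{-1/2}$, and their estimate holds for $r>\bar r(n,\mu_\infty)$.

\section{Proof of Theorem \ref{main}(1)}

Let $(M,g_t)_{t\le0}$ be a complete ancient Ricci flow. By \cite[Corollary 2.5]{Che09}, we have $R\ge0$. Write $\Box:=\partial_t-\Delta$ and $\Box^*:=-\partial_t-\Delta+R$. The minimal heat kernel $K(x,t\,|\,y,s)$ is the increasing limit of the Dirichlet heat kernels of an exhaustion of $M$ \cite[Theorem 24.40]{RFV3}. It is smooth and positive for $s<t$, and it satisfies the reproduction formula. Set
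$$P_{s,t}h(x):=\int_MK(x,t\,|\,y,s)h(y)\,dg_s(y).$$
By construction, $P_{s,t}1\le1$, and every nonnegative supersolution $w$ of the heat equation satisfies $w(\cdot,t)\ge P_{s,t}w(\cdot,s)$.

We begin with a smooth version of Perelman's cut-off functions.

\begin{Lemma}\label{cutoff}
Let $D\subset M$ be compact, $a<b\le0$, and $\eps\in(0,\frac12)$. There are a compact set $S\subset M$ and a smooth function $\phi:M\times[a,b]\to[0,1]$, vanishing outside $S\times[a,b]$, such that
$$\phi\ge1-\eps\ \text{ on }D\times[a,b],\qquad|\nabla\phi|^2\le\eps,\qquad\Box\phi\le\eps.$$
\end{Lemma}

\begin{proof}
Fix $o\in M$ and let $d(x,t):=\dist_{g_t}(o,x)$ on $M\times[a-1,b]$. Given $r$ and $t$, we have $g_{t'}\ge\frac14g_t$ on the compact ball $\bar B_t(o,2r+1)$ for $t'$ near $t$, and then $B_{t'}(o,r)\subset B_t(o,2r+1)$. Hence $d$ is proper and locally Lipschitz, and $\Ric$ is bounded on $\{d\le1\}$. This bound is all that \cite[Lemma 8.3(a)]{Per02} requires, so $\Box d\ge-C$ almost everywhere on $\{d>1\}$ for some $C>0$. The singular part of $\Delta d$ is nonpositive, so the inequality also holds in the sense of distributions.

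Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For large $A$, the Lipschitz function
$$\psi:=\eta\big(A^{-1}(d+C(t-a+1))\big)$$
equals $1$ on $D\times[a-1,b]$ and on $\{d\le2\}$. It vanishes outside $S\times[a-1,b]$ for some compact $S$, and it satisfies $|\nabla\psi|\le C_\eta A^{-1}$ and, distributionally, $\Box\psi\le C_\eta A^{-2}$.

To smooth $\psi$, embed a neighborhood of $S$ in a closed manifold $\hat M$ and extend $g_t$ to a smooth family of metrics on $\hat M$, with heat kernel $\hat K$. Let $\omega\ge0$ be smooth, with unit integral and support in $(0,\kappa)$, where $\kappa<1$. For $t\in[a,b]$ put
$$h(x,t):=\iint\omega(t-s)\hat K(x,t\,|\,y,s)\psi(y,s)\,dg_s(y)\,ds.$$
Then $h$ is smooth and $0\le h\le1$. Moreover, $\Box h(x,t)$ is the pairing of the distribution $\Box\psi$ with the nonnegative test function $\omega(t-\cdot)\hat K(x,t\,|\,\cdot,\cdot)$, which has unit mass. Thus $\Box h\le C_\eta A^{-2}$. Bochner's formula on $\hat M$ gives $|\nabla h|\le e^{\hat C\kappa}C_\eta A^{-1}$, with $\hat C$ independent of $\kappa$, and $h\to\psi$ uniformly as $\kappa\to0$.

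Finally, fix a smooth, convex, nondecreasing function $\chi$ with $\chi=0$ on $[0,\frac12]$ and $\chi(1)=1$. Choose $A$ large and then $\kappa$ small. Then $\phi:=\chi(h)$ vanishes outside $S$ and has the required properties.
\end{proof}

In the next lemma, (1) is due to Kuwada and Philipowski \cite{KP11}, and (3) is the Poincar\'e inequality of Hein and Naber \cite{HN14}. We prove all three statements, since no curvature bound is available.

\begin{Lemma}\label{heat}
Let $s<t\le0$.
\begin{enumerate}[(1)]
\item $P_{s,t}1=1$.
\item If $h\in C_0^\infty(M)$, then $2(t-s)|\nabla P_{s,t}h|^2\le\sup h^2$.
\item If $h$ is locally Lipschitz and $P_{s,t}|\nabla h|^2(x)<\infty$, then $P_{s,t}h^2(x)<\infty$ and, at $x$,
$$P_{s,t}h^2-(P_{s,t}h)^2\le2(t-s)P_{s,t}|\nabla h|^2.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Take $\phi$ from Lemma \ref{cutoff}. On a domain containing $S$, the subsolution $\phi-\eps(t-s)$ lies below the Dirichlet solution with initial value $\phi(\cdot,s)$. Hence $P_{s,t}1\ge1-\eps-\eps(t-s)$ on $D$, and (1) follows. Consequently, every bounded subsolution $w$ satisfies
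\begin{equation}\label{mp}
w(\cdot,t)\le P_{s,t}w(\cdot,s),
\end{equation}
as one sees by considering the nonnegative supersolution $\sup w-w$.

Let $h\in C_0^\infty(M)$ and $h_t:=P_{s,t}h$. We have $\Box h_t^2=-2|\nabla h_t|^2$ and $\Box|\nabla h_t|^2=-2|\nabla^2h_t|^2$. Therefore
$$\Box\big(\phi^2|\nabla h_t|^2\big)\le\big(2\eps-2|\nabla\phi|^2\big)|\nabla h_t|^2-2\phi^2|\nabla^2h_t|^2+8\phi|\nabla\phi||\nabla h_t||\nabla^2h_t|\le8\eps|\nabla h_t|^2.$$
So $\phi^2|\nabla h_t|^2+4\eps h_t^2$ is a bounded subsolution. Applying (\ref{mp}) and letting $\eps\to0$, we get $|\nabla h_t|^2\le P_{s,t}|\nabla h|^2$. It follows that
$$2(t-s)|\nabla h_t|^2+h_t^2\qquad\text{and}\qquad P_{s,t}h^2-h_t^2-2(t-s)P_{s,t}|\nabla h|^2$$
are bounded subsolutions. Now (\ref{mp}) gives (2), and also (3) for $h\in C_0^\infty(M)$. Since $g_s$ is complete, (3) extends to bounded $h$ by cutting off and mollifying. The general case follows by truncation and Fatou's lemma, after writing the variance as a double integral.
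\end{proof}

Fix $t_0\le0$ and $v\in C_0^\infty(M)$ with $\int v^2dg_{t_0}=1$. Define
\begin{equation}\label{CHF}
u_{t_0}:=v^2,\qquad u_s:=\int_MK(x,t_0\,|\,\cdot,s)v^2(x)\,dg_{t_0}(x)\quad\text{ for }s<t_0.
\end{equation}
Each $u_s$ is a probability density on $(M,g_s)$, and $u_s\le\max v^2$ because $R\ge0$. Put $\F_0:=\F(u_{t_0})$ and $H_0:=H(u_{t_0})$.

\begin{Proposition}\label{growth}
For every $T>0$, the function $u_{t_0-T}\log u_{t_0-T}$ is integrable, and
$$\F(u_{t_0-T})\le\frac{n\F_0}{n+2T\F_0},\qquad H(u_{t_0-T})\le H_0+\frac n2\log\left(1+\frac{2T\F_0}{n}\right).$$
\end{Proposition}

\begin{proof}
We use the variable $\tau=t_0-t\in[0,T]$, so that $\Box^*=\partial_\tau-\Delta+R$.

\emph{Step 1: adding a potential.} Take $\phi$ and $S$ from Lemma \ref{cutoff} on $[t_0-T,t_0]$, with $D\supset\spt v$. Let $\Omega\supset S$ be a bounded smooth domain. Choose $\zeta,\xi,\beta\in C_0^\infty(\Omega)$ with values in $[0,1]$ such that
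\begin{itemize}
\item $\zeta=1$ near $S$;
\item $\xi=1$ on $\spt\nabla\zeta$, and $\spt\xi\cap S=\emptyset$;
\item $\beta=1$ near $\spt\zeta\cup\spt\xi$.
\end{itemize}
(If $M$ is closed, take $S=\Omega=M$.) For $\delta\in(0,1)$ let
$$\varphi:=\delta+(1-\delta)\phi,\qquad V:=12\eps\varphi^{-2}.$$
In Steps 1 and 2, the constants $C$ and the symbols $O$ and $o$ refer to $\delta\to0$ with all other choices fixed, and they are uniform in $\tau$. Since $\varphi\le1$, $|\nabla\varphi|^2\le\eps$, and $\Box\varphi\le\eps$, we have
\begin{equation}\label{V}
-\Box V+\frac{|\nabla V|^2}V\le(96+48)\eps^2\varphi^{-4}=V^2.
\end{equation}

Let $w$ solve $\Box^*w+Vw=0$ on $\Omega$, with zero boundary values and with $w=v^2+\delta^3\beta$ at $\tau=0$. It is smooth and positive near $\spt\zeta\cup\spt\xi$ for all $\tau\in[0,T]$. By the maximum principle,
\begin{equation}\label{wu}
w\le u_{t_0-\tau}+\delta^3\le L:=1+\max v^2.
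\end{equation}
Moreover,
$$(\Box^*+V)\varphi^3\ge6\eps\varphi-C\varphi^2\ge-C'\varphi^3,$$
and $w\le8L\varphi^3$ at $\tau=0$. Hence $w\le8Le^{C'\tau}\varphi^3$. In particular,
\begin{equation}\label{small}
V\text{ is constant},\qquad w=O(\delta^3),\qquad Vw=O(\delta)\qquad\text{ on }\ \Omega\setminus S.
\end{equation}

\emph{Step 2: evolution of the integrals.} Write $w=e^{-f}$, so that $\partial_\tau f=\Delta f-|\nabla f|^2+R+V$, and set
$$J:=(|\nabla f|^2+R)w\ge0,\qquad Q:=2\Delta f-|\nabla f|^2+R+V.$$
Then $Qw=J+Vw-2\Delta w$ and $(R+\Delta f)w=J-\Delta w$. We have
\begin{align}
\Box^*(-w\log w)&=J+Vw(1+\log w),\label{e1}\\
\Box^*(Vw)&=-w\Box V-V^2w-2\Div(w\nabla V),\label{e2}\\
\Box^*(Qw)&=-2|{\Ric}+\nabla^2f|^2w-w\Box V-VQw.\label{e3}
\end{align}
The first two identities are immediate. For the third, let $\mathcal L:=\partial_\tau-\Delta+2\nabla f\cdot\nabla$. When $V=0$, Perelman's computation \cite[Sections 1 and 9]{Per02} gives $\mathcal L(2\Delta f-|\nabla f|^2+R)=-2|{\Ric}+\nabla^2f|^2$. The term $V$ in $\partial_\tau f$ adds $2\Delta V-2\nabla f\cdot\nabla V$ to the right-hand side. Adding $\mathcal LV$, we find $\mathcal LQ=-2|{\Ric}+\nabla^2f|^2-\Box V$. Since $\Box^*(Qw)=w\mathcal LQ-VQw$, this is (\ref{e3}).

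We shall repeatedly use $\frac d{d\tau}\int\zeta X\,dg=\int(\zeta\Box^*X+X\Delta\zeta)\,dg$, and the same formula with $\xi$ in place of $\zeta$. Testing (\ref{e1}) with $\xi$ and using (\ref{small}), we get
\begin{equation}\label{Jsmall}
\int_0^T\!\!\int\xi J\,dg\,d\tau=O(\delta|\log\delta|).
\end{equation}
Define
$$\mathcal M:=\int\zeta w,\qquad E:=\int\zeta Vw,\qquad F:=\int\zeta J,\qquad G:=\int\zeta Qw,\qquad\mathcal H:=-\int\zeta w\log w.$$
At $\tau=0$ we have $\mathcal M=1+o(1)$, $E\le48\eps+o(1)$, $F\le\F_0+o(1)$, and $\mathcal H=H_0+o(1)$. By (\ref{V}), (\ref{small}), and (\ref{e2}), $E'\le O(\delta)$. Thus, for small $\delta$,
\begin{equation}\label{basic}
0\le E\le49\eps,\qquad\mathcal M'=-E+o(1),\qquad\mathcal H'\le F+49\eps(1+\log L)+o(1).
\end{equation}
We also have
\begin{equation}\label{GF}
G=F+E+o(1),\qquad\int\zeta(R+\Delta f)w=F+o(1).
\end{equation}
Integration by parts and (\ref{small}) give
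$$-\int\zeta VQw=-\int\zeta\big(VJ+V^2w+2\nabla V\cdot\nabla w\big)+O(\delta)\le\int\zeta\left(\frac{|\nabla V|^2}V-V^2\right)w+O(\delta),$$
and
$$\int Qw\,\Delta\zeta=\int(J+Vw)\Delta\zeta-2\int w\,\Delta\Delta\zeta\le C\int\xi J+O(\delta).$$
Combining these with (\ref{e3}), (\ref{V}), and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{Gprime}
G'\le-\frac2{n\mathcal M}\left(\int\zeta(R+\Delta f)w\right)^2+\varrho,\qquad\varrho:=C\int\xi J+C\delta.
\end{equation}
By (\ref{Jsmall}), $\int_0^T\varrho\,d\tau=o(1)$.

\emph{Step 3: removing the potential.} Let $y:=G-\int_0^\tau\varrho-50\eps$ and $n_\eps:=(1+\eps)n$. Choose $\delta$ sufficiently small. By (\ref{basic}) and (\ref{GF}), we then have $\mathcal M\le1+\eps$, $y(0)\le\F_0$, and
$$F-51\eps\le y\le\int\zeta(R+\Delta f)w.$$
So (\ref{Gprime}) implies $y'\le-\frac2{n_\eps}(y_+)^2$. Integrating this inequality and then (\ref{basic}), we find
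\begin{equation}\label{approx}
F(\tau)\le\frac{n_\eps\F_0}{n_\eps+2\tau\F_0}+51\eps,\qquad\mathcal H(T)\le H_0+\frac{n_\eps}2\log\left(1+\frac{2T\F_0}{n_\eps}\right)+C(L,T)\eps.
\end{equation}
Write $u:=u_{t_0-T}$. By (\ref{wu}) and (\ref{basic}), at $\tau=T$ and for small $\delta$,
$$\int_M|\zeta w-u|\le1-\mathcal M(T)+2\delta^3|\Omega|\le C(T)\eps.$$

Now let $\eps\to0$, let $D$ exhaust $M$, and choose $\delta$ as above at each stage. Then $\zeta w\to u$ in $L^1$ and, along a subsequence, almost everywhere. On any given compact set we eventually have $\zeta=1$, and $\sqrt w\to\sqrt u$ in $L^2$ there. The bound for $\F(u)$ follows from (\ref{approx}) by weak lower semicontinuity. The remaining assertions follow from Fatou's lemma, applied to the nonnegative functions $\zeta w\log(L/w)$, whose integrals are $\mathcal H(T)+\mathcal M(T)\log L$.
\end{proof}

Fix a base point $(p,t_1)$ and write $K_s:=K(p,t_1\,|\,\cdot,s)$. For closed flows, the following estimates are in \cite[Section 5]{Bam20a}.

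\begin{Lemma}\label{kernel}
For $s<t_1$, we have $\log K_s\in L^2(K_s\,dg_s)$, and
$$\F(K_s)\le\frac n{2(t_1-s)},\qquad\int_M\big(\log K_s+H(K_s)\big)^2K_s\,dg_s\le n.$$
In particular, the Nash entropy is finite.
\end{Lemma}

\begin{proof}
In (\ref{CHF}), take $t_0=t_1$ and let $\spt v$ shrink to $p$. Then $u_s\to K_s$ locally uniformly, and $\F(u_s)\le\frac n{2(t_1-s)}$ by Proposition \ref{growth}. Lower semicontinuity gives the first estimate. Since $R\ge0$, the rest follows from Lemma \ref{heat}(3) with $h=\log K_s$.
\end{proof}

We can now show that the entropy of a conjugate heat flow eventually does not depend on its initial value. The domination $u_s\le C_0K_s$ used below is taken from \cite[Lemma 2.3]{CMZ21a}.

\begin{Lemma}\label{forget}
If $t_0<t_1$, then $H(u_s)-H(K_s)\to0$ as $s\to-\infty$.
\end{Lemma}

\begin{proof}
Since $K_{t_0}>0$ and $v$ has compact support, $v^2\le C_0K_{t_0}$ for some $C_0\ge1$. By the reproduction formula, $q:=u_s/K_s\le C_0$ for all $s<t_0$.

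For $h\in C_0^\infty(M)$ with $|h|\le1$, we have
$$\int h(u_s-K_s)\,dg_s=\int P_{s,t_0}h\,(v^2-K_{t_0})\,dg_{t_0}.$$
Taking the supremum over $h$ and using Lemma \ref{heat}(2), we get
$$\int|q-1|K_s\,dg_s\le\iint\min\left\{2,\frac{\dist_{g_{t_0}}(x,x')}{\sqrt{2(t_0-s)}}\right\}v^2(x)K_{t_0}(x')\,dg_{t_0}(x)\,dg_{t_0}(x').$$
The right-hand side tends to zero by dominated convergence. As $|q-1|\le C_0$, it follows that $\gamma(s):=\int(q-1)^2K_s\,dg_s\to0$.

Since $\int(q-1)K_s\,dg_s=0$, we may write
$$H(K_s)-H(u_s)=\int q\log q\,K_s\,dg_s+\int(q-1)\big(\log K_s+H(K_s)\big)K_s\,dg_s.$$
The first integral lies in $[0,\gamma(s)]$, because $q-1\le q\log q\le q(q-1)$. By Lemma \ref{kernel}, the second has absolute value at most $\sqrt{n\gamma(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\bar\mu:=\limsup_{\tau\to\infty}\N_{p,t_1}(\tau)$. For any $t_0<t_1$ and any $v$, Lemma \ref{forget} gives
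$$\bar\mu=\limsup_{s\to-\infty}\Big(H(u_s)-\frac n2\log(4\pi e|s|)\Big).$$
Given two base points, we can choose $t_0$ earlier than both. Hence $\bar\mu$ does not depend on the base point, and the formula holds for every $t_0<0$. By Proposition \ref{growth} and (\ref{inftau}),
$$\bar\mu\le H_0+\frac n2\log\frac{\F_0}{2\pi en}=\inf_{\tau>0}\bW(g_{t_0},v^2,\tau).$$
Thus $\bar\mu\le\nu(g_{t_0})$ for $t_0<0$. The same holds for $t_0=0$, because the $\bW$-functional of a fixed test function, normalized at each time, is continuous in $t$.

Conversely, let $s=t_1-\tau$. By completeness, there are $\chi_i\in C_0^\infty(M)$ with $0\le\chi_i\le1$, $\chi_i\to1$ pointwise, and $\sup|\nabla\chi_i|\to0$. Use the normalizations of $\chi_i\sqrt{K_s}$ as test functions. Lemma \ref{kernel} and dominated convergence give
$$\nu(g_s)\le\bW(g_s,K_s,\tau)=\N_{p,t_1}(\tau)+\tau\F(K_s)-\frac n2\le\N_{p,t_1}(\tau).$$
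We have shown that
$$\limsup_{\tau'\to\infty}\N_{p,t_1}(\tau')\le\inf_{t\le0}\nu(g_t)\le\nu(g_{t_1-\tau})\le\N_{p,t_1}(\tau)\quad\text{ for all }\quad\tau>0,$$
and all the assertions follow.
\end{proof}

\section{Proofs of Theorem \ref{GN} and Theorem \ref{main}(2)}

The Euclidean extremals of $\Q_m$ are the functions $U^{-(N-2)/2}$ with $U=a+b|x|^2$. For such $U$, each $e^{-sU}$ is an extremal of the logarithmic Sobolev inequality. We therefore apply that inequality to $e^{-sU}$ for a general $U$ and integrate in $s$, using the classical formula
\begin{equation}\label{gamma}
\int_0^\infty s^{a-1}e^{-sU}ds=\Gamma(a)U^{-a}\quad\text{ for }\quad a>0.
\end{equation}
The main point is the choice of the scale $\tau$ as a function of $s$. We make this choice through a monotone map, in the spirit of the transport proofs in \cite{CNV04}.

\begin{proof}[Proof of Theorem \ref{GN}]
Write $\nu=\nu(g)$, and recall that $N=n+m>2$ and $k=m+\frac n2>1$. Let $w\not\equiv0$ be Lipschitz with compact support. We may assume that $w\ge0$ and, by homogeneity, that $\Gamma(N)\int w^{2N/(N-2)}dg=1$.

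On $\{w>0\}$ put $U:=w^{-2/(N-2)}$, and for $s>0$ define
$$Z(s):=\int_{\{w>0\}}e^{-sU}dg,\qquad I(s):=\int_{\{w>0\}}\big(s^2|\nabla U|^2+R\big)e^{-sU}dg,\qquad W(s):=s^NZ(s).$$
The function $Z$ is smooth and positive. It has a finite positive limit at $s=0$ and decays exponentially as $s\to\infty$. By (\ref{gamma}) and Fubini's theorem, $\int_0^\infty W\,\frac{ds}s=1$, and
\begin{align}
A&:=\int_0^\infty s^{N-3}I\,ds=\frac{4\Gamma(N)}{(N-2)^2}\int_M\left(|\nabla w|^2+\frac{N-2}{4(N-1)}Rw^2\right)dg,\label{A}\\
B&:=\int_0^\infty W\,\frac{ds}{s^2}=\Gamma(N-1)\int_Mw^{\frac{2(N-1)}{N-2}}dg.\label{B}
\end{align}
All these integrals converge absolutely.

Extended by zero, $e^{-sU/2}$ is a smooth function of $w$, so it is Lipschitz with compact support. The density $e^{-sU}/Z$ has $\F=I/Z$ and $H=\log Z-sZ'/Z$. By the definition of $\nu$,
\begin{equation}\label{LS}
\frac{\tau I}Z\ge\nu+n+\frac n2\log(4\pi\tau)-\log Z+\frac{sZ'}Z\quad\text{ for all }\quad s,\tau>0.
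\end{equation}

Define an increasing diffeomorphism $\sigma=\sigma(s)$ of $(0,\infty)$ by
$$\int_0^sW(r)\,\frac{dr}r=\frac1{\Gamma(k)}\int_0^{\sigma(s)}r^{k-1}e^{-r}dr.$$
With $j:=s\sigma'/\sigma>0$, differentiation gives $W=j\sigma^ke^{-\sigma}/\Gamma(k)$. Fix $\lambda>0$ and choose
$$\tau=\frac{\lambda\sigma(s)}{s^2}$$
in (\ref{LS}). Substituting $Z=s^{-N}W$, we obtain
$$\frac{\tau I}Z\ge c_\lambda+\sigma+m\log\frac s\sigma-\log j+\frac{sW'}W,\qquad c_\lambda:=\nu-m+\frac n2\log(4\pi\lambda)+\log\Gamma(k).$$
Let $b:=(k-1)B$. Applying $-\log x\ge1-x$ to $x=j$ and to $x=\sigma/(bs)$ yields
\begin{equation}\label{pointwise}
\frac{\tau I}Z\ge c_\lambda+1-m\log b+\sigma+m\Big(1-\frac\sigma{bs}\Big)+\Big(\frac{sW'}W-j\Big).
\end{equation}

We integrate (\ref{pointwise}) over $(0,\infty)$ against the measure
$$d\vartheta:=\frac W{s\sigma}\,ds=\frac{\sigma^{k-2}e^{-\sigma}}{\Gamma(k)}\,d\sigma.$$
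The left-hand side gives $\lambda A$. On the right-hand side,
$$\int d\vartheta=\frac1{k-1},\qquad\int\sigma\,d\vartheta=1,\qquad\int\Big(1-\frac\sigma{bs}\Big)d\vartheta=\frac1{k-1}-\frac Bb=0.$$
The last term is exact:
$$\Big(\frac{sW'}W-j\Big)d\vartheta=d\Big(\frac W\sigma\Big).$$
As $s\to0$, the functions $W$ and $\sigma$ are comparable to $s^N$ and $s^{N/k}$, respectively, so $W/\sigma\to0$ because $k>1$. As $s\to\infty$, we have $W\to0$ and $\sigma\to\infty$. Integrating over $[s_1,s_2]$ and letting $s_1\to0$ and $s_2\to\infty$, we see that the last term contributes nothing. Since $k-m=\frac n2$, we conclude that
$$(k-1)\lambda A\ge\nu+\frac n2+\frac n2\log(4\pi\lambda)+\log\Gamma(k)-m\log b\quad\text{ for all }\quad\lambda>0.$$
Letting $\lambda\to\infty$ shows that $A>0$. The choice $\lambda=\frac n{2(k-1)A}$ then gives
$$AB^{\frac{2m}n}\ge2\pi n\,(k-1)^{-1-\frac{2m}n}\,\Gamma(k)^{\frac2n}\,e^{\frac{2\nu}n}.$$
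By (\ref{A}), (\ref{B}), the normalization of $w$, and (\ref{DD}),
$$\Q_m(w)=\frac{(N-2)^2}4(N-1)^{\frac{2m}n}\Gamma(N)^{-\frac2n}AB^{\frac{2m}n}\ge e^{\frac{2\nu}n}\Lambda_{m,n}.$$
Thus $\Lambda_m(g)\ge e^{2\nu/n}\Lambda_{m,n}$ for every $m$.

It remains to consider $m\to\infty$. By Stirling's formula, $\Lambda_{m,n}\to\frac{\pi en}2$. Fix $w\in C_0^\infty(M)$ with $\int w^2dg=1$. The expansion $\int|w|^{2+a}dg=1-\frac a2H(w^2)+O(a^2)$ gives $\Q_m(w)\to\frac14\F(w^2)e^{2H(w^2)/n}$. By (\ref{inftau}),
$$\limsup_{m\to\infty}\frac{\Lambda_m(g)}{\Lambda_{m,n}}\le\exp\Big(\frac2n\inf_{\tau>0}\bW(g,w^2,\tau)\Big).$$
Taking the infimum over $w$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Theorem \ref{GN} and Theorem \ref{main}(1),
$$\inf_{t\le0}\,\inf_m\frac{\Lambda_m(g_t)}{\Lambda_{m,n}}=\inf_{t\le0}e^{\frac{2\nu(g_t)}n}=e^{\frac{2\mu_\infty}n}.\qedhere$$
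\end{proof}

\textbf{Remark.} Let $(M,g)$ be complete and Ricci-flat, with $\theta:=\lim_{r\to\infty}|B_r(o)|/(\omega_nr^n)>0$, where $\omega_n$ is the volume of the Euclidean unit ball. By Ni \cite{Ni04}, the static flow has $\mu_\infty=\log\theta$. For smooth, compactly supported $\Phi\not\equiv0$ on $[0,\infty)$, the quotient $\Q_m\big(\Phi(\dist(o,\cdot)/r)\big)$ converges as $r\to\infty$ to $\theta^{2/n}$ times the Euclidean quotient of $\Phi(|x|)$. Since the Euclidean extremals are radial, $\Lambda_m(g)\le\theta^{2/n}\Lambda_{m,n}$. Hence equality holds in Theorem \ref{main}(2) for each $m$, and the constant in Corollary \ref{sob} is optimal for these flows.

\section{Applications to Steady Ricci Solitons}

The flow induced by a complete steady soliton consists of pull-backs of $g$ by diffeomorphisms. All its time-slices are isometric, so Theorem \ref{main} gives $\nu(g)=\mu_\infty$. It remains to prove the volume estimate. We combine the integration by parts used in \cite{MS13} and \cite[Proposition 3.1]{CMZ21a} with a choice of scale of the kind used in Topping's diameter estimate \cite{Top05}.

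\begin{proof}[Proof of Theorem \ref{steady}]
We have $0\le R=\Delta f\le1$ and $|\nabla f|\le1$. The manifold is noncompact, since otherwise $f$ would be constant and $R=0$, contrary to the normalization. Let
$$\theta:=e^{\mu_\infty}\le1,\qquad d:=\dist(o,\cdot),\qquad\mathcal V(r):=|B_r(o)|,\qquad\mathcal R(r):=\int_{B_r(o)}R\,dg.$$
For $0<a<b$, multiply $R=\Delta f$ by the function of $d$ which equals $1$ on $[0,a]$, vanishes on $[b,\infty)$, and is linear in between. Integration by parts gives
\begin{equation}\label{RV}
(b-a)\mathcal R(a)\le\mathcal V(b)-\mathcal V(a).
\end{equation}
Next, let $u$ be a compactly supported Lipschitz function vanishing outside a set of volume $\mathcal A$. If $\int u^2dg=1$, then $H(u^2)\le\log\mathcal A$ by Jensen's inequality. Hence (\ref{inftau}) and homogeneity give
\begin{equation}\label{FK}
\int_M\big(4|\nabla u|^2+Ru^2\big)dg\ge2\pi en\Big(\frac\theta{\mathcal A}\Big)^{\frac2n}\int_Mu^2dg.
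\end{equation}

Fix $\kappa=\kappa(n)\in(0,\omega_n/2)$ with $\pi en\,2^{-n-1}\kappa^{-2/n}\ge5$. It suffices to show that $\mathcal V(4r)\ge c(n)\theta r^{(n+1)/2}$ for $r\ge1$. This is clear if $\mathcal V(3r)\ge\kappa\theta r^n$, so we assume that $\mathcal V(3r)<\kappa\theta r^n$.

For $\rho\in[r,2r]$, consider the continuous function
$$\mathcal A(s):=\mathcal V(\rho+s)-\mathcal V(\rho-s)\quad\text{ for }\quad s\in(0,r].$$
The shell $\{|d-\rho|<s\}$ contains the ball of radius $s$ about a fixed point of $\{d=\rho\}$, so $\mathcal A(s)>\kappa\theta s^n$ for small $s$. On the other hand, $\mathcal A(r)<\kappa\theta r^n$. Let $s=s(\rho)\in(0,r)$ be the smallest number with $\mathcal A(s)=\kappa\theta s^n$. Then $\mathcal A(s/2)\ge2^{-n}\kappa\theta s^n$. Applying (\ref{FK}) to $u=(1-|d-\rho|/s)_+$, we obtain
$$4\kappa\theta s^{n-2}+\mathcal R(\rho+s)-\mathcal R(\rho-s)\ge\pi en\,2^{-n-1}\kappa^{-\frac2n}\cdot\kappa\theta s^{n-2}\ge5\kappa\theta s^{n-2}.$$
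Together with (\ref{RV}), this shows that
\begin{equation}\label{shell}
\mathcal R(\rho+s)-\mathcal R(\rho-s)\ge\kappa\theta s^{n-2},\qquad\mathcal R(\rho-s)\le\kappa\theta s^{n-1}.
\end{equation}
Since $R\le1$, the difference in (\ref{shell}) is at most $\mathcal A(s)=\kappa\theta s^n$. Therefore $s\ge1$.

Let $\alpha:=\frac2{n-1}\le1$ and $\Psi:=(\mathcal R/\kappa\theta)^\alpha$. By (\ref{shell}) and the concavity of $x\mapsto x^\alpha$,
$$\Psi(\rho+s)-\Psi(\rho-s)\ge(s^{n-1}+s^{n-2})^\alpha-(s^{n-1})^\alpha=s^2\big((1+s^{-1})^\alpha-1\big)\ge(2^\alpha-1)s.$$
The intervals $(\rho-s(\rho),\rho+s(\rho))\subset(0,3r)$ cover $[r,2r]$. Choose a finite subcover in which no point belongs to more than two intervals. Its lengths sum to at least $r$. Since $\Psi$ is nonnegative and nondecreasing, summation gives $2\Psi(3r)\ge(2^\alpha-1)r/2$. Hence $\mathcal R(3r)\ge c(n)\theta r^{(n-1)/2}$, and (\ref{RV}) yields
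$$\mathcal V(4r)\ge r\,\mathcal R(3r)\ge c(n)\theta r^{\frac{n+1}2}.\qedhere$$
\end{proof}

\end{document}
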